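\documentclass[11pt,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ctwo}{\mathcal{C}_2}

\begin{document}

\title{Binary Sequences with Correlation Measure of Optimal Order via Time-Hopping and Shaped Polarity Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, the least possible value of the Mauduit--S\'ark\"ozy correlation measure of order two is determined up to a constant factor. For a binary sequence of length $N$, this measure is the largest correlation between two distinct windows of equal length. It is known to be at least of order $\sqrt N$, and it is of order $\sqrt{N\log N}$ for a random sequence. We prove that $\sqrt N$ is the true order of the minimum, and that the initial segments of a single infinite sequence attain it at all lengths. More precisely, any two distinct windows of length $L$ among the first $N$ terms of this sequence have correlation $O(\sqrt{L\log(2N/L)})$. The sequence is a superposition of increasingly sparse time-hopping signals with random pulse polarities. The polarities of each signal are given a weak covariance, which cancels in the mean the exceptionally large correlations produced by the preceding signal. Aligned dyadic windows are analyzed first, and the result is then extended to arbitrary windows. Codes for asynchronous multiple access are obtained as a special case.
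\end{abstract}

\section{Introduction}

Binary sequences with small correlations are used for spreading, synchronization and ranging. When transmitters are not aligned in time, a receiver correlates a part of one code with a shifted part of another, so that partial correlations govern the interference \cite{pursley}. The same quantities serve as a test of pseudorandomness. For $x_1,\dots,x_N\in\{-1,+1\}$, Mauduit and S\'ark\"ozy \cite{ms} defined the \emph{correlation measure of order two} as
\begin{equation}\label{eq:C2}
\Ctwo(x_1,\dots,x_N)=\max_{I,k}|R(I,k)|,\qquad R(I,k)=\sum_{i\in I}x_ix_{i+k},
\end{equation}
where $k\ge1$ and $I$ is an interval such that $I$ and $I+k$ lie in $[1,N]$.

How small this measure can be is a basic question about it. Segments of the Legendre sequence give $O(\sqrt N\log N)$ \cite{ms}, and random sequences give $O(\sqrt{N\log N})$ \cite{cms}. The latter order is exact for typical sequences \cite{akmmr2}, with asymptotic constant $\sqrt2$ \cite{schmidt17}. In the other direction, Alon, Kohayakawa, Mauduit, Moreira and R\"odl \cite{akmmr1} proved that every sequence has $\Ctwo>(\lfloor N/3\rfloor/2)^{1/2}$. As far as we know, the published upper and lower bounds for the minimum have remained a factor of order $\sqrt{\log N}$ apart.

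Related problems concern only the longest window at each lag. These include the peak sidelobe level (\cite{moon}, \cite{schmidt14}; see the survey \cite{survey}) and the flatness of Littlewood polynomials. Flat polynomials were constructed in \cite{bbmst}, and ultraflat ones in the recent preprint \cite{openai}. Flatness controls the mean square of the sidelobes, but it does not control the maximum in (\ref{eq:C2}). Both constructions use the discrepancy method of Spencer \cite{spencer}, which removes a factor $\sqrt{\log N}$ from a system of \emph{linear} forms. The sums in (\ref{eq:C2}) are quadratic, and Spencer's theorem does not apply to them.

In this paper, we close the gap by proving that the minimum of $\Ctwo$ has order $\sqrt N$ (Theorem \ref{thm:main} and Corollary \ref{cor:order}). Our construction shares one ingredient with the analysis of pulse-based polarity randomization by Gezici, Kobayashi, Poor and Molisch \cite{gkpm}. There, every pulse of a sparse time-hopping signal has its own random sign. As a result, the interference with any other signal has mean zero, whatever that signal contains, and its variance is proportional to the density of the pulses. We build one sequence from many sparse signals with random signs, of densities $1/2,1/4,1/8,\dots$, and the polarities within a signal are weakly correlated. The cross-interference still has mean zero, while the mean of the self-interference becomes a quantity that we can prescribe. Each signal uses this freedom to cancel the outliers left by the previous one, and its own outliers are smaller because it is sparser. The main difficulty is to show that the required covariance matrix exists.

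Several of our tools come from elsewhere. Producing signs with a given covariance by pre-distorting a Gaussian covariance goes back to \cite{vanvleck} and to Krivine's rounding method (see \cite{alonnaor}). Our concentration argument for a Gaussian mixture of product measures is in the spirit of \cite{bb}. The proof that the outliers can be given a small spectrum uses Maurey's sampling method and chaining, in a form close to the work of Talagrand \cite{talagrand}, Bourgain \cite{bourgain}, and Haviv and Regev \cite{hr} on subsets of characters.

Section II introduces the time-hopping patterns, the polarities and the correlator templates. Section III constructs the sequence and bounds its correlations, first over aligned windows and then over arbitrary ones. Section IV gives concluding remarks, and the proofs of the lemmas are collected in the Appendix.

\section{Signal Model}

Sequences are indexed by the positive integers, and intervals of indices or lags are intervals of integers. The circle $\R/\mathbb Z$ has measure one, and $\chi(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. For a finitely supported real sequence $b$, we put $\hat b(\theta)=\sum_kb(k)\chi(k\theta)$. Norms of sequences and of functions on the circle are written $\|\cdot\|_p$, and $\|Z\|_{L^p}=(\E|Z|^p)^{1/p}$ for a random variable $Z$. For a matrix, $\|A\|$ and $\|A\|_{HS}$ are the operator and Hilbert--Schmidt norms. The letter $C$ denotes absolute constants that may change from line to line.

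Write a positive integer $i$ in base $8$, with the least significant digit in position $0$. Let
\[
D=\{0,1,2,4\},\qquad D'=\{3,5,6,7\}.
\]
For $t\ge0$, the \emph{time-hopping pattern} $S_t$ consists of those $i$ whose digits in positions $0,\dots,t-1$ belong to $D'$ and whose digit in position $t$ belongs to $D$. These sets partition the positive integers. The set $S_t$ has period $P_t=8^{t+1}$ and density $2^{-t-1}$, and $i\in S_t$ implies $P_t\le64i$. Our sequence has the form
\[
x=y^{(0)}+y^{(1)}+y^{(2)}+\cdots,
\]
where $y^{(t)}$ takes values $\pm1$ on $S_t$ and vanishes elsewhere.

The polarities on each pattern are drawn according to the following lemma. For a function $f$ on $\{-1,+1\}^S$, let $|\partial f|^2(y)=\sum_{l\in S}(f(y^l)-f(y))^2$, where $y^l$ is $y$ with its $l$th sign reversed.

\begin{lemma}\label{lem:signs}
Let $S$ be finite, and let $\Gamma$ be a real symmetric $S\times S$ matrix with zero diagonal and $\|\Gamma\|\le1/10$. There is a random vector $y\in\{-1,+1\}^S$ with $\E y=0$ and $\E y_iy_j=\Gamma_{ij}$ for $i\ne j$, such that
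\begin{align}
\E\exp\langle w,y\rangle&\le\exp(2\|w\|_2^2)&&\text{for all }w\in\R^S,\label{eq:mgf}\\
\|f(y)-\E f(y)\|_{L^p}&\le C\sqrt p\,\big\||\partial f|(y)\big\|_{L^p}&&\text{for all real }f\text{ and }p\ge2.\label{eq:poincare}
\end{align}
For $\Gamma=0$, the signs are independent.
\end{lemma}

\textit{Proof:} See Appendix \ref{app:signs}.

The correlations are measured with Haar templates. Let $\Delta\ge1$ be a power of two, let $a\ge1$, and put $W=[a\Delta,(a+1)\Delta)$. A \emph{template} $h$ on $W$ is of one of two types:
\begin{itemize}
\item if $\Delta\ge2$, the function equal to $+1$ on the first half of $W$, to $-1$ on the second half, and to $0$ elsewhere;
\item if $a=1$, the indicator of $W$.
\end{itemize}
The templates are pairwise orthogonal, $\|h\|_2^2=\Delta$, and they form the usual Haar basis on each interval $[2^j,2^{j+1})$.

A \emph{block} is a pair $(h,K)$, where $h$ is a template on $W$ and $K$ is a nonempty set of lags of the form
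\[
K=\{k\ge1:\ a'\Delta\le k<(a'+1)\Delta\},\qquad a'\ge0 .
\]
With a block we associate
\[
V=[(a+a')\Delta,(a+a'+2)\Delta),\qquad B=a+a'+1\ge2,\qquad \nu_t=|S_t\cap(W\cup V)|.
\]
Note that $W+K\subset V$, and that every pair $(h,k)$ with $k\ge1$ belongs to exactly one block. The next proposition states that each pattern contains every difference, although it occupies a small part of each block.

\begin{proposition}\label{prop:patterns}
(i) For every $t$ and every residue $\kappa$ modulo $P_t$, there is a residue $r_t(\kappa)$ such that the classes $r_t(\kappa)$ and $r_t(\kappa)+\kappa$ both belong to $S_t$.

(ii) Fix a block. If $P_t\le\Delta$, then $\nu_t\le3\cdot2^{-t-1}\Delta$. Among the $t$ with $P_t>\Delta$, at most $12$ have $\nu_t>0$, and these satisfy $\nu_t\le12\Delta^{2/3}$ and $P_t\le64(B+1)\Delta$.
\end{proposition}

\textit{Proof:} Both $D-D$ and $D'-D'$ contain every residue modulo $8$. Choose the digits of $r_t(\kappa)$ from position $0$ upwards. At each position, the digit of $\kappa$ and the incoming carry prescribe a difference modulo $8$, which can be realized within the required digit set. This proves (i).

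The set $W\cup V$ is covered by three intervals of length $\Delta$ that start at multiples of $\Delta$. This gives the first claim of (ii). Next, let $8^s\le\Delta<8^{s+1}$, so that $P_t>\Delta$ means $t\ge s$. If $i\in S_t$ with $t\ge s$, then the lowest $s$ digits of $i$ lie in $D'$, and $t$ is determined by $\lfloor i/8^s\rfloor$. This integer takes at most $3\Delta/8^s\le12$ values on $W\cup V$, and each value accounts for at most $4^s\le\Delta^{2/3}$ such indices. The last claim follows from $P_t\le64i$. $\square$

\section{Correlation Analysis}

Fix a horizon $M$. Until the end of the proof of Proposition \ref{prop:aligned}, we use only the indices in $[1,M]$ and the blocks with $V\subset[1,M]$. The signals are generated in stages $t=0,\dots,t^*$, where $P_{t^*}>64M$. Let $x^{(t)}=y^{(0)}+\dots+y^{(t)}$ and $x^{(-1)}=0$, and let $\E_{t-1}$ denote conditional expectation given $x^{(t-1)}$. Given $x^{(t-1)}$, the signal $y^{(t)}$ is drawn from Lemma \ref{lem:signs} with a matrix $\Gamma^{(t)}$ that is specified below. We extend $\Gamma^{(t)}$ by zero outside $S_t\times S_t$.

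For a given block, define the correlator output and its fluctuation at stage $t$ by
\begin{equation}\label{eq:Y}
Y_t(k)=\sum_ih(i)\ind_V(i+k)\,x^{(t)}_ix^{(t)}_{i+k},\qquad c_t(k)=Y_t(k)-\E_{t-1}Y_t(k),\qquad k\in\mathbb Z.
\end{equation}
The sequence $c_t$ is supported on at most $3\Delta$ lags, and $c_t(0)=0$. For $k\in K$, the factor $\ind_V$ can be omitted. Because of the random polarities, the cross terms between $y^{(t)}$ and $x^{(t-1)}$ have conditional mean zero. Hence
\begin{equation}\label{eq:step}
Y_t(k)=Y_{t-1}(k)+m_t(k)+c_t(k),\qquad m_t(k)=\sum_ih(i)\Gamma^{(t)}_{i,i+k},\qquad k\in K.
\end{equation}
Here $m_t$ is the mean self-interference of the new signal, which is under our control.

Let $C_0\ge1$ and $Q_0\ge10$ be absolute constants. First $C_0$ and then $Q_0$ will be chosen sufficiently large, and the constants $C$ in the lemmas depend on neither. For each block and stage, put
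\begin{equation}\label{eq:param}
Q_t=Q_0BP_t,\qquad \alpha_t=C_0\sqrt{\bar\nu_t\log Q_t},\qquad
\bar\nu_t=\begin{cases}3\cdot2^{-t-1}\Delta,&P_t\le\Delta,\\ \nu_t,&P_t>\Delta.\end{cases}
\end{equation}
By Proposition \ref{prop:patterns}, $\nu_t\le\bar\nu_t$. A block is called \emph{active} at stage $t$ if $\Delta\ge Q_t^{100}$. A family of vectors $b\in\R^K$, one for each block, is \emph{admissible at stage $t$} if $b=0$ for the blocks that are not active at that stage, and
\begin{equation}\label{eq:adm}
\|\hat b\|_\infty\le4\Delta Q_t^{-5}
\end{equation}
for the others. Any such family can be cancelled by the next signal:

\begin{lemma}\label{lem:cancel}
Let $t\ge1$, and let the vectors $b$ be admissible at stage $t-1$. There is a real symmetric matrix $\Gamma$, supported on $S_t\times S_t$, with zero diagonal and $\|\Gamma\|\le1/10$, such that for every block and every $k\in K$,
\begin{equation}\label{eq:cancel}
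\Big|\sum_ih(i)\Gamma_{i,i+k}+b(k)\Big|\le\sqrt{\nu_t}.
\end{equation}
\end{lemma}

\textit{Proof:} See Appendix \ref{app:cancel}.

We can now complete the construction. Start with $\Gamma^{(0)}=0$ and $b_{-1}=0$. After $y^{(t)}$ has been drawn, look in each active block for a vector $b_t\in\R^K$ that satisfies (\ref{eq:adm}) and
\begin{equation}\label{eq:success}
\max_{k\in K}|c_t(k)-b_t(k)|\le4\alpha_t .
\end{equation}
If such a vector exists, choose one by a fixed rule. If none exists, or if the block is not active, put $b_t=0$. The resulting family is always admissible, and Lemma \ref{lem:cancel} applied to it defines $\Gamma^{(t+1)}$. No block is active at the last stage, so $b_{t^*}=0$.

It remains to show that (\ref{eq:success}) is likely to hold everywhere. Call a bounded measurable function $F$ on the circle \emph{symmetric} if $F(-\theta)=\overline{F(\theta)}$. Its Fourier coefficients $F_k$ are then real, and we write $\langle F,c\rangle=\sum_{k\in\mathbb Z}F_kc(k)$. The following lemma describes the fluctuations.

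\begin{lemma}\label{lem:fluct}
If $C_0$ and $Q_0$ are sufficiently large, the following hold for every block and stage.

(i) For every $k$, $\Pr\{|c_t(k)|>\alpha_t\}\le Q_t^{-300}$.

(ii) For every symmetric $F$ and every $p\ge2$,
\[
\|\langle F,c_t\rangle\|_{L^p}\le C\big(\sqrt{p\Delta}\,\|F\|_2+p\|F\|_\infty\big).
\]

(iii) If the block is active, then with probability at least $1-\Delta^{-1/2}$,
\begin{equation}\label{eq:excess}
\big\|(|c_t|-\alpha_t)_+\big\|_2\le\Delta Q_t^{-12}.
\end{equation}
\end{lemma}

\textit{Proof:} See Appendix \ref{app:fluct}.

Note that (\ref{eq:excess}) bounds only the energy of the outliers, while (\ref{eq:adm}) asks for a bound on their spectrum at every frequency. Simply clipping $c_t$ at the level $\alpha_t$ gives no such bound. The next lemma, which is the central step, shows that a suitable choice of $b_t$ does.

\begin{lemma}\label{lem:split}
Let $Q_0$ be sufficiently large. If a block is active at stage $t$, then with probability at least $1-2\Delta^{-1/2}$ there is a vector $b_t\in\R^K$ satisfying both (\ref{eq:adm}) and (\ref{eq:success}).
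\end{lemma}

\textit{Proof:} See Appendix \ref{app:split}.

\subsection{Aligned Windows}

We first bound the correlations against the templates.

\begin{proposition}\label{prop:aligned}
There is an infinite sequence $x$ with entries $\pm1$ such that, for every block and every $k\in K$,
\begin{equation}\label{eq:aligned}
\Big|\sum_ih(i)x_ix_{i+k}\Big|\le C\sqrt{\Delta\log B}.
\end{equation}
\end{proposition}

\textit{Proof:} Run the construction with horizon $M$. For a given $\Delta$, there are at most $2\Delta^{3/100}$ active pairs of a block and a stage, since each of $a$, $a'$ and $t$ takes at most $\Delta^{1/100}$ values. There are none unless $\Delta\ge Q_0^{100}$. By Lemma \ref{lem:split}, the probability that (\ref{eq:success}) fails for some active pair is at most $\sum_\Delta4\Delta^{-0.47}$, where the sum is over the powers of two with $\Delta\ge Q_0^{100}$. This is at most $1/4$ for large $Q_0$.

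For an inactive pair, $b_t=0$ and $|K|\le\Delta<Q_t^{100}$. By Lemma \ref{lem:fluct}(i), (\ref{eq:success}) then fails with probability at most $Q_t^{-200}$. Given $B$ and $t$, there are at most $2B$ choices of $a$, $a'$ and the type of the template, and at most $Q_t$ powers of two below $Q_t^{100}$. The total failure probability for the inactive pairs is thus at most
\[
\sum_{t\ge0}\sum_{B\ge2}2B\,(Q_0BP_t)^{-199}\le1/4 .
\]

Therefore, with probability at least $1/2$, (\ref{eq:success}) holds for all blocks and stages. From now on $Q_0$ is fixed, and $C$ may depend on it. Summing (\ref{eq:step}) over $t$ and using $b_{-1}=b_{t^*}=0$, we obtain
\[
Y_{t^*}(k)=\sum_{t=0}^{t^*}\big(m_t(k)+b_{t-1}(k)\big)+\sum_{t=0}^{t^*}\big(c_t(k)-b_t(k)\big).
\]
By (\ref{eq:cancel}), (\ref{eq:success}) and Proposition \ref{prop:patterns}(ii),
\begin{align*}
|Y_{t^*}(k)|\le5\sum_t\alpha_t
&\le C\sum_{t\ge0}\sqrt{2^{-t}\Delta\,(t+\log B)}+C\Delta^{1/3}\sqrt{\log(B\Delta)}\\
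&\le C\sqrt{\Delta\log B}.
\end{align*}
The sequence $x^{(t^*)}$ equals $\pm1$ throughout $[1,M]$, and $C$ does not depend on $M$. Choose one such sequence for each $M$, and pass to a subsequence that converges in every coordinate. Each block lies within the horizon for all large $M$, so the limit satisfies (\ref{eq:aligned}) for all blocks. $\square$

\subsection{Arbitrary Windows}

The general case reduces to the aligned one, and this gives the main result.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and an infinite sequence $x$ with entries $\pm1$ that has the following property. For every $N$, every lag $k\ge1$, and every interval $I$ of length $L\ge1$ with $I\cup(I+k)\subset[1,N]$,
\begin{equation}\label{eq:main}
\Big|\sum_{i\in I}x_ix_{i+k}\Big|\le C\sqrt{L\log\frac{2N}{L}}.
\end{equation}
\end{theorem}

\textit{Proof:} Take $x$ from Proposition \ref{prop:aligned}. Let $J\subset I$ be a dyadic interval, that is, one whose length is a power of two and divides its first element. Expand $\ind_J$ in the templates. Only templates whose support contains $J$ occur. There are at most two of them for each $\Delta\ge|J|$, and their coefficients have magnitude $|J|/\Delta$.

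For such a template, $\Delta\le a\Delta\le N$, and the block containing the lag $k$ has $a'\Delta\le k\le N$. Hence $B\le3N/\Delta\le3N/|J|$, and (\ref{eq:aligned}) gives
\[
|R(J,k)|\le C\sum_{\Delta\ge|J|}\frac{|J|}{\Delta}\sqrt{\Delta\log\frac{3N}{|J|}}\le C\sqrt{|J|\log\frac{3N}{|J|}},
\]
where $\Delta$ runs over powers of two. The interval $I$ is a disjoint union of dyadic intervals, at most two of each length. Therefore,
\[
|R(I,k)|\le C\sum_{2^j\le L}\sqrt{2^j\log(3N/2^j)}\le C\sqrt{L\log(2N/L)}.\qquad\square
\]

Combining the theorem with the lower bound of \cite{akmmr1} determines the order of the minimum.

\begin{corollary}\label{cor:order}
The minimum of $\Ctwo$ over all binary sequences of length $N$ is $\Theta(\sqrt N)$. Moreover, one infinite sequence satisfies $\Ctwo(x_1,\dots,x_N)\le C\sqrt N$ for every $N\ge2$.
\end{corollary}

\textit{Proof:} The upper bound follows from (\ref{eq:main}), since $L\log(2N/L)\le N$ for $1\le L\le N$. For completeness, we recall the lower bound, which is an instance of Welch's inequality (\cite{welch}, \cite{schmidt17}). Let $1\le L\le N/3$, and consider the $2L$ windows of length $L$ that start at $1,\dots,2L$. Their Gram matrix has rank at most $L$ and trace $2L^2$, so the squares of its entries add up to at least $4L^3$. The diagonal contributes $2L^3$. Hence some off-diagonal entry exceeds $\sqrt{L/2}$ in magnitude. Now take $L=\lfloor N/3\rfloor$. $\square$

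Note that the last argument applies to every $L\le N/3$. Thus, at each of these window lengths, (\ref{eq:main}) is within a factor $O(\sqrt{\log(2N/L)})$ of the best that any sequence can achieve. Note also that the good sequences are numerous. The proof of (\ref{eq:main}) for a given $N$ uses only blocks within the horizon $M=4N$. The construction succeeds with probability at least $1/2$, and it places independent signs on $S_0$. Hence at least $2^{N/2-5}$ sequences of length $N$ satisfy (\ref{eq:main}).

\subsection{Special Case: Codes for Several Asynchronous Users}

Since Theorem \ref{thm:main} covers all windows, a single sequence can supply the codes of many users.

\begin{corollary}\label{cor:users}
For all $N_u\ge1$ and $n\ge2$, there are $N_u$ binary codes of length $n$ such that any two distinct windows of equal length, taken from the same code or from different codes, have correlation at most $C\sqrt{n\log(2N_u)}$ in magnitude.
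\end{corollary}

\textit{Proof:} Cut the first $N_un$ terms of $x$ into $N_u$ consecutive words. For $L\le n$, we have $L\log(2N_un/L)\le n\log(2N_u)+n$, so the claim follows from (\ref{eq:main}). $\square$

For independent random codes, the union bound gives $O(\sqrt{n\log(nN_u)})$, and the dependence on $n$ inside the logarithm cannot be removed \cite{schmidt14}.

To interpret the corollary, consider the model of \cite{gkpm} with one chip per frame and a single path, and let each user repeat its code for every symbol. An interferer's delay is an integer number of chips plus a fraction of a chip. Its contribution to the matched filter output is then a combination of at most four partial correlations, with weights of magnitude at most one \cite{pursley}. With equal received energies, this contribution is $O(\sqrt{n\log(2N_u)})$ for \emph{every} delay and data pattern, while the desired term has magnitude $n$.

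\section{Conclusion}

The minimum of the correlation measure of order two has been shown to have order $\sqrt N$, and one infinite sequence has been shown to attain this order at all lengths. The proof superposes sparse signals with random polarities, and it uses the covariance of each signal to cancel the outliers of the one before. The construction is probabilistic and its constants are large, so the result is not a design for practical code lengths. The best constant and an explicit construction remain open. The method does not address the correlation measures of even order four or more, which involve many more sums than there are polarities.

\appendix

\subsection{Proof of Lemma \ref{lem:signs}}\label{app:signs}

We use three standard results.
\begin{itemize}
\item If $\gamma$ is a standard Gaussian vector, $G$ is Lipschitz and $p\ge2$, then
\begin{equation}\label{eq:gauss}
\|G(\gamma)-\E G(\gamma)\|_{L^p}\le C\sqrt p\,\big\|\,\|\nabla G(\gamma)\|_2\big\|_{L^p}
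\end{equation}
\cite{pisier}. If $G$ has Lipschitz constant $\sigma$, then also $\E\exp(G-\E G)\le\exp(\sigma^2/2)$ \cite{blm}.
\item Inequality (\ref{eq:poincare}) holds for independent signs with arbitrary means. This follows from \cite[Theorem 2]{bblm}, applied to $f$ and $-f$.
\item The entrywise product of two matrices has operator norm at most the product of their operator norms \cite{hj}.
\end{itemize}

Let $\Theta_{ij}=\operatorname{arsinh}(e\Gamma_{ij})$. The absolute values of the Taylor coefficients of $\operatorname{arsinh}$ are the coefficients of $\arcsin$. Hence $\|\Theta\|\le\arcsin(e/10)<1/2$. Let $g$ be a centered Gaussian vector with covariance $\mathrm{Id}+\Theta$. Given $g$, let the $y_i$ be independent signs with means $\mu_i=\sin g_i$. Then $\E y=0$, and for $i\ne j$,
\[
\E y_iy_j=\tfrac12\E\cos(g_i-g_j)-\tfrac12\E\cos(g_i+g_j)=e^{-1}\sinh\Theta_{ij}=\Gamma_{ij}.
\]

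Write $g=(\mathrm{Id}+\Theta)^{1/2}\gamma$. Hoeffding's lemma gives $\E[\exp\langle w,y-\mu\rangle\mid g]\le\exp(\|w\|_2^2/2)$. The function $\langle w,\mu\rangle$ of $\gamma$ has mean zero and Lipschitz constant at most $\sqrt{3/2}\,\|w\|_2$. Together these prove (\ref{eq:mgf}).

For (\ref{eq:poincare}), let $G=\E[f(y)\mid g]$. The result for independent signs, applied conditionally on $g$, bounds $\|f(y)-G\|_{L^p}$ as required. The function $G$ is affine in each $\mu_l$, and
\[
|\partial G/\partial\mu_l|\le\tfrac12\E\big[\,|f(y^l)-f(y)|\ \big|\ g\big].
\]
By Minkowski's inequality, the gradient of $G$ with respect to $\gamma$ therefore has norm at most $\E[\,|\partial f|(y)\mid g]$. Now (\ref{eq:gauss}) and Jensen's inequality give the required bound on $\|G-\E G\|_{L^p}$. $\square$

\subsection{Proof of Lemma \ref{lem:cancel}}\label{app:cancel}

Write $P=P_t$, and let $r(k)$ be the residue given by Proposition \ref{prop:patterns}(i) for the class of $k$ modulo $P$. Index the blocks by $\beta$, and extend each $b_\beta$ by zero outside $K_\beta$. Define a strictly upper triangular matrix by
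\[
U_{i,i+k}=-P\,\ind\{i\equiv r(k)\ (\mathrm{mod}\ P)\}\sum_\beta\frac{h_\beta(i)\,b_\beta(k)}{\Delta_\beta},\qquad k\ge1,
\]
and let $\Gamma=U+U^T$. By the choice of $r(k)$, this matrix is supported on $S_t\times S_t$.

To bound the norm, split $U$ according to $\beta$ and to the residue $\kappa$ of $k$. Apart from the factor $-P$, each piece is a diagonal contraction times a section of the Toeplitz matrix with symbol
\[
\frac1{\Delta_\beta}\sum_{k\equiv\kappa}b_\beta(k)\chi(k\theta)=\frac1{P\Delta_\beta}\sum_{l=0}^{P-1}\chi(-l\kappa/P)\,\hat b_\beta(\theta+l/P).
\]
By (\ref{eq:adm}), its norm is at most $4(Q_0BP_{t-1})^{-5}$. Its nonzero rows lie in $W$ and its nonzero columns lie in $V$.

Fix $\kappa$, $a$, $a'$, the type of the template, and the parity of $\log_2\Delta$. As $\Delta$ varies, the sets $W$ are pairwise disjoint. So are the sets $V$, because $4(a+a')\ge a+a'+2$. The norm of the sum of these pieces is thus the largest of their norms. There are $P$ residues, two types and two parities, so
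\[
\|\Gamma\|\le2\cdot P\cdot4P\sum_{a\ge1,\,a'\ge0}4(Q_0BP_{t-1})^{-5}\le\frac1{10},
\]
where we used $P=8P_{t-1}$, $Q_0\ge10$ and $\sum_{a,a'}B^{-5}\le1$.

Now fix a block $(h,K)$ and $k\in K$. Suppose first that $\Delta\ge2P$. Every block with $b_\beta\ne0$ is active at stage $t-1$, so it also has $\Delta_\beta\ge2P$. Hence $h$ and all the relevant $h_\beta$ are constant on each interval $[jP,(j+1)P)$, and
\[
P\sum_{i\equiv r(k)}h(i)h_\beta(i)=\sum_ih(i)h_\beta(i).
\]
By orthogonality, the right side is $\Delta$ if $h_\beta=h$ and zero otherwise. Only one block has template $h$ and contains the lag $k$. Thus the left side of (\ref{eq:cancel}) is zero.

Otherwise, $\Delta\le P$. The block is then inactive at stage $t-1$, so $b=0$. The interval $W$ contains at most one $i\equiv r(k)$. If it contains one, then $\nu_t\ge1$ and $|\Gamma_{i,i+k}|\le\|\Gamma\|\le1$. If it contains none, the sum is zero. In both cases (\ref{eq:cancel}) holds. $\square$

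\subsection{Proof of Lemma \ref{lem:fluct}}\label{app:fluct}

We drop the index $t$ from $x^{(t)}$, $c_t$, $\alpha_t$ and $Q_t$. Let $u=hx$ and $v=\ind_Vx$, where the products are pointwise. Reversing the sign at a position $l\in S_t$ leaves $c(0)=0$ unchanged, and it changes $c(k)$, $k\ne0$, by
\begin{equation}\label{eq:flip}
\delta_{k,l}=-2x_l\big(h(l)v_{l+k}+\ind_V(l)u_{l-k}\big).
\end{equation}
We put $\delta_{0,l}=0$. Note that $|\delta_{k,l}|\le4$, and that $\delta_{k,l}=0$ unless $l\in W\cup V$.

The patterns are disjoint, so applying (\ref{eq:mgf}) conditionally at each stage gives $\E\exp\langle w,x\rangle\le\exp(2\|w\|_2^2)$ for every fixed $w$. Consequently,
\begin{equation}\label{eq:subg}
\|\langle w,x\rangle\|_{L^p}\le C\sqrt p\,\|w\|_2,\qquad p\ge2 .
\end{equation}

\textit{Part (i).} By (\ref{eq:poincare}) and (\ref{eq:flip}), for every value of $x^{(t-1)}$,
\begin{equation}\label{eq:single}
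\big(\E_{t-1}|c(k)|^p\big)^{1/p}\le C\sqrt{p\nu_t},\qquad p\ge2 .
\end{equation}
Apply Markov's inequality with $p=300\log Q$. Since $\nu_t\le\bar\nu_t$, a sufficiently large $C_0$ makes the conditional probability of $|c(k)|>\alpha$ at most $Q^{-300}$.

\textit{Part (ii).} We have $\langle F,c\rangle=x^TAx-\E_{t-1}x^TAx$, where $A_{ij}=h(i)F_{j-i}\ind_V(j)$. This matrix satisfies $\|A\|\le\|F\|_\infty$ and $\|A\|_{HS}\le\sqrt\Delta\,\|F\|_2$. Let $A'$ be $A+A^T$ with its diagonal deleted, so that
\[
\|A'\|\le4\|F\|_\infty,\qquad\|A'\|_{HS}\le2\sqrt\Delta\,\|F\|_2 .
\]
Reversing $x_l$ changes $x^TAx$ by $-2x_l(A'x)_l$. Apply (\ref{eq:poincare}) conditionally and average the $p$th powers. This yields
\[
\|\langle F,c\rangle\|_{L^p}\le C\sqrt p\,\big\|\,\|A'x\|_2\big\|_{L^p}.
\]
Let $\gamma$ be a standard Gaussian vector independent of $x$. Conditioning first on $x$, and then on $\gamma$ with the help of (\ref{eq:subg}), we get
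\[
\sqrt p\,\big\|\,\|A'x\|_2\big\|_{L^p}\le C\|\langle\gamma,A'x\rangle\|_{L^p}\le C\sqrt p\,\big\|\,\|A'\gamma\|_2\big\|_{L^p}.
\]
By (\ref{eq:gauss}), $\big\|\,\|A'\gamma\|_2\big\|_{L^p}\le\|A'\|_{HS}+C\sqrt p\,\|A'\|$. This proves (ii).

\textit{Part (iii).} Let $\psi(z)=(|z|-\alpha)_+^2$ and $f=\sum_k\psi(c(k))$. The Cauchy--Schwarz inequality, (\ref{eq:single}) and the conditional form of (i) give
\begin{equation}\label{eq:meanf}
\E_{t-1}f\le3\Delta\cdot C\Delta Q^{-150}\le\tfrac12\Delta^2Q^{-24}
\end{equation}
for large $Q_0$. We have $|\psi(z+\delta)-\psi(z)-\psi'(z)\delta|\le\delta^2$ and $|\psi'(z)|\le2|z|$. Hence reversing $x_l$ changes $f$ by
\[
\sum_k\psi'(c(k))\,\delta_{k,l}+O(\Delta),
\]
and there is no change unless $l$ is one of the at most $3\Delta$ elements of $W\cup V$. Since $\psi'(c(0))=0$, formula (\ref{eq:flip}) expresses the sum through a convolution of $\psi'(c)$ with $u$ and a correlation of $\psi'(c)$ with $v$. Parseval's identity gives
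\[
|\partial f|^2\le C\big(\|\hat u\|_\infty^2+\|\hat v\|_\infty^2\big)\|c\|_2^2+C\Delta^3 .
\]
By Bernstein's inequality, $\|\hat u\|_\infty$ and $\|\hat v\|_\infty$ are at most twice the corresponding maxima over a grid of $20\Delta$ equally spaced points. So (\ref{eq:subg}), with $p$ of order $\log\Delta$, shows that their fourth moments are at most $C(\Delta\log\Delta)^2$. Also, $\E\|c\|_2^4\le C\Delta^4$ by (\ref{eq:single}). Therefore, (\ref{eq:poincare}) with $p=2$ gives
\[
\E(f-\E_{t-1}f)^2\le C\,\E|\partial f|^2\le C\Delta^3\log\Delta .
\]
By (\ref{eq:meanf}) and Chebyshev's inequality, $\Pr\{f>\Delta^2Q^{-24}\}\le CQ^{48}\Delta^{-1}\log\Delta$. This is at most $\Delta^{-1/2}$ when $\Delta\ge Q^{100}$ and $Q_0$ is large. $\square$

\subsection{Proof of Lemma \ref{lem:split}}\label{app:split}

We again drop the index $t$, and put $\varrho=\Delta Q^{-5}$. An active block has $P_t\le\Delta$. Hence, by (\ref{eq:param}) and for large $Q_0$,
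\begin{equation}\label{eq:alpha}
\sqrt\Delta/Q\le\alpha\le Q\sqrt\Delta .
\end{equation}
On the event (\ref{eq:excess}), it follows that
\begin{equation}\label{eq:cnorm}
\|c\|_2\le\alpha\sqrt{3\Delta}+\Delta Q^{-12}\le2Q\Delta .
\end{equation}

\textit{Step 1: Duality.} For $\lambda\in\R^K$, let $\|\lambda\|_*=\max\{\langle\lambda,b\rangle:b\in\R^K,\ \|\hat b\|_\infty\le1\}$. The compact convex set
\[
\mathcal K=\{z+b:\ z,b\in\R^K,\ \|z\|_\infty\le\alpha,\ \|\hat b\|_\infty\le\varrho\}
\]
has support function $\alpha\|\lambda\|_1+\varrho\|\lambda\|_*$. We must show that the restriction of $c$ to $K$ lies in $4\mathcal K$. If it does not, there is a separating vector $\lambda$, which we can normalize so that the support function equals $\alpha$. It is therefore enough to prove
\begin{equation}\label{eq:goal}
\sup_{\lambda\in\mathcal T}\langle\lambda,c\rangle\le4\alpha,\qquad
\mathcal T=\{\lambda\in\R^K:\ \|\lambda\|_1\le1,\ \|\lambda\|_*\le\alpha/\varrho\}.
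\end{equation}
The set $\mathcal T$ is deterministic and contains $0$.

By the Hahn--Banach and Riesz theorems, there is a complex measure $\omega$ of total variation at most $\|\lambda\|_*$ with $\lambda(k)=\operatorname{Re}\int\chi(-k\theta)\,d\omega(\theta)$ for $k\in K$. Averaging $\omega$ with the complex conjugate of its reflection, we may omit the real part. Thus $\hat\lambda$ is the part of the Fourier series of $\omega$ with frequencies in the interval $K$.

Kolmogorov's weak-type theorem \cite[Ch.~III]{katznelson} implies that such a partial sum exceeds $s$ in modulus on a set of measure at most $C\|\omega\|/s$, uniformly in $K$. (The statement for measures follows from that for integrable functions by taking Fej\'er means.) Since $\alpha/\varrho\le Q^6/\sqrt\Delta$ by (\ref{eq:alpha}), we obtain
\begin{equation}\label{eq:weak}
\big|\{\theta:|\hat\lambda(\theta)|>s\}\big|\le\frac{CQ^6}{s\sqrt\Delta}\qquad(\lambda\in\mathcal T,\ s>0).
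\end{equation}

\textit{Step 2: Nets.} Put
\[
s_j=2^{-j},\qquad\tau_j=s_j\sqrt\Delta,\qquad w_j=\Delta\tau_j^{-2}\log^2\tau_j,
\]
and let $J$ be the last index with $\tau_J\ge Q^{10}$. Then $\tau_J<2Q^{10}$. For $1\le j\le J$, let $\ell_j=\lceil16s_j^{-2}\log\tau_j\rceil$, so that $\ell_j\le17\Delta\tau_j^{-2}\log\tau_j\le\Delta$.

Given $\lambda\in\mathcal T$, consider the random function that equals $\operatorname{sgn}(\lambda(k))\chi(k\theta)$ with probability $|\lambda(k)|$, and zero with the remaining probability. Let $\Lambda$ be the average of $\ell_j$ independent copies. Hoeffding's inequality, applied to the real and imaginary parts, gives $\Pr\{|\Lambda(\theta)-\hat\lambda(\theta)|>z\}\le4\exp(-\ell_jz^2/4)$ for each $\theta$. Integrating over $z$ and $\theta$, we find
\[
\E\big\|(|\Lambda-\hat\lambda|-s_j)_+\big\|_2^2\le\frac{16}{\ell_j}\exp(-\ell_js_j^2/4)\le\frac1{\tau_j^2\Delta}.
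\]
Assign to $\lambda$ one outcome $\Lambda$ that satisfies this bound without the expectation. The number of possible outcomes is at most
\[
\binom{2\Delta+\ell_j}{\ell_j}\le\Big(\frac{3e\Delta}{\ell_j}\Big)^{\ell_j}\le\tau_j^{2\ell_j}\le\exp(34w_j).
\]
From each class of vectors in $\mathcal T$ that were assigned the same outcome, choose one representative. Let $\lambda_j\in\mathcal T$ be the representative of $\lambda$, and put $\lambda_0=0$. By the triangle inequality, and since $|\hat\lambda|\le1=s_0$,
\begin{equation}\label{eq:net}
\big\|(|\hat\lambda-\hat\lambda_j|-2s_j)_+\big\|_2\le\frac2{\tau_j\sqrt\Delta},\qquad0\le j\le J .
\end{equation}

\textit{Step 3: Chaining.} For $0\le j<J$, let $G_j=\hat\lambda_{j+1}-\hat\lambda_j$, and let $F_j=G_j\min\{1,3s_j/|G_j|\}$. Both functions are symmetric. Since $2s_j+2s_{j+1}=3s_j$, (\ref{eq:net}) gives
\begin{equation}\label{eq:rem}
\|G_j-F_j\|_2\le\frac6{\tau_j\sqrt\Delta}.
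\end{equation}
Clearly $\|F_j\|_\infty\le3s_j$. Both $\lambda_j$ and $\lambda_{j+1}$ satisfy (\ref{eq:weak}), so
\[
\|F_j\|_2^2=\int_0^{3s_j}2s\,\big|\{|G_j|>s\}\big|\,ds\le\frac{CQ^6s_j}{\sqrt\Delta}=\frac{CQ^6\tau_j}{\Delta}.
\]

As $\lambda$ ranges over $\mathcal T$, the function $F_j$ ranges over a deterministic family of at most $\exp(34w_j+34w_{j+1})\le\exp(170w_j)$ functions. Apply Lemma \ref{lem:fluct}(ii) and Markov's inequality with $p=200w_j$. Except with probability $\exp(-30w_j)$, every member of this family satisfies
\begin{equation}\label{eq:link}
|\langle F_j,c\rangle|\le C\sqrt\Delta\,\big(Q^3\tau_j^{-1/2}\log\tau_j+\tau_j^{-1}\log^2\tau_j\big).
\end{equation}
We have $w_j\ge w_0=\frac14\log^2\Delta$ and $J\le\log_2\Delta$. Hence these exceptional probabilities add up to at most $\Delta^{-1/2}$.

Thus (\ref{eq:excess}) and all the bounds (\ref{eq:link}) hold together with probability at least $1-2\Delta^{-1/2}$. Assume that they do. By (\ref{eq:cnorm}) and (\ref{eq:rem}), $|\langle G_j-F_j,c\rangle|\le12Q\sqrt\Delta/\tau_j$. The $\tau_j$ form a geometric sequence whose terms are at least $Q^{10}$. Summing over $j$ and using (\ref{eq:alpha}), we obtain, for large $Q_0$ and every $\lambda\in\mathcal T$,
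\begin{equation}\label{eq:head}
|\langle\lambda_J,c\rangle|\le\sum_{j<J}|\langle G_j,c\rangle|\le C\sqrt\Delta\,Q^{-2}\log Q\le\alpha .
\end{equation}

\textit{Step 4: The remainder.} The vector $\lambda-\lambda_J$ has $\ell_1$ norm at most $2$. By (\ref{eq:net}) and Parseval's identity, its $\ell_2$ norm is at most $5Q^{10}/\sqrt\Delta$. Write $c$ as the sum of its clipped version at level $\alpha$ and the excess. Then (\ref{eq:excess}) and (\ref{eq:alpha}) give
\[
|\langle\lambda-\lambda_J,c\rangle|\le2\alpha+\frac{5Q^{10}}{\sqrt\Delta}\cdot\Delta Q^{-12}\le3\alpha .
\]
Together with (\ref{eq:head}), this proves (\ref{eq:goal}). $\square$

\begin{thebibliography}{99}

\bibitem{pursley} M. B. Pursley, ``Performance evaluation for phase-coded spread-spectrum multiple-access communication---Part I: System analysis,'' \emph{IEEE Trans. Commun.}, vol. 25, pp. 795--799, 1977.

\bibitem{ms} C. Mauduit and A. S\'ark\"ozy, ``On finite pseudorandom binary sequences I: Measure of pseudorandomness, the Legendre symbol,'' \emph{Acta Arith.}, vol. 82, pp. 365--377, 1997.

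\bibitem{cms} J. Cassaigne, C. Mauduit, and A. S\'ark\"ozy, ``On finite pseudorandom binary sequences VII: The measures of pseudorandomness,'' \emph{Acta Arith.}, vol. 103, pp. 97--118, 2002.

\bibitem{akmmr2} N. Alon, Y. Kohayakawa, C. Mauduit, C. G. Moreira, and V. R\"odl, ``Measures of pseudorandomness for finite sequences: typical values,'' \emph{Proc. London Math. Soc.}, vol. 95, pp. 778--812, 2007.

\bibitem{schmidt17} K.-U. Schmidt, ``The correlation measures of finite sequences: limiting distributions and minimum values,'' \emph{Trans. Amer. Math. Soc.}, vol. 369, pp. 429--446, 2017.

\bibitem{akmmr1} N. Alon, Y. Kohayakawa, C. Mauduit, C. G. Moreira, and V. R\"odl, ``Measures of pseudorandomness for finite sequences: minimal values,'' \emph{Combin. Probab. Comput.}, vol. 15, pp. 1--29, 2006.

\bibitem{moon} J. W. Moon and L. Moser, ``On the correlation function of random binary sequences,'' \emph{SIAM J. Appl. Math.}, vol. 16, pp. 340--343, 1968.

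\bibitem{schmidt14} K.-U. Schmidt, ``The peak sidelobe level of random binary sequences,'' \emph{Bull. London Math. Soc.}, vol. 46, pp. 643--652, 2014; arXiv:1105.5178.

\bibitem{survey} K.-U. Schmidt, ``Sequences with small correlation,'' \emph{Des. Codes Cryptogr.}, vol. 78, pp. 237--267, 2016; arXiv:1602.03722.

\bibitem{bbmst} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe, and M. Tiba, ``Flat Littlewood polynomials exist,'' \emph{Ann. of Math.}, vol. 192, pp. 977--1004, 2020.

\bibitem{openai} OpenAI, ``Ultraflat real Littlewood polynomials,'' preprint, github.com/openai/math, Oct. 2026.

\bibitem{spencer} J. Spencer, ``Six standard deviations suffice,'' \emph{Trans. Amer. Math. Soc.}, vol. 289, pp. 679--706, 1985.

\bibitem{gkpm} S. Gezici, H. Kobayashi, H. V. Poor, and A. F. Molisch, ``Performance evaluation of impulse radio UWB systems with pulse-based polarity randomization,'' \emph{IEEE Trans. Signal Process.}, vol. 53, pp. 2537--2549, 2005.

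\bibitem{vanvleck} J. H. Van Vleck and D. Middleton, ``The spectrum of clipped noise,'' \emph{Proc. IEEE}, vol. 54, pp. 2--19, 1966.

\bibitem{alonnaor} N. Alon and A. Naor, ``Approximating the cut-norm via Grothendieck's inequality,'' \emph{SIAM J. Comput.}, vol. 35, pp. 787--803, 2006.

\bibitem{bb} R. Bauerschmidt and T. Bodineau, ``A very simple proof of the LSI for high temperature spin systems,'' \emph{J. Funct. Anal.}, vol. 276, pp. 2582--2588, 2019.

\bibitem{talagrand} M. Talagrand, ``Selecting a proportion of characters,'' \emph{Israel J. Math.}, vol. 108, pp. 173--191, 1998.

\bibitem{bourgain} J. Bourgain, ``An improved estimate in the restricted isometry problem,'' in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math., vol. 2116. Springer, 2014, pp. 65--70.

\bibitem{hr} I. Haviv and O. Regev, ``The restricted isometry property of subsampled Fourier matrices,'' in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math., vol. 2169. Springer, 2017, pp. 163--179.

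\bibitem{welch} L. R. Welch, ``Lower bounds on the maximum cross correlation of signals,'' \emph{IEEE Trans. Inf. Theory}, vol. 20, pp. 397--399, 1974.

\bibitem{pisier} G. Pisier, ``Probabilistic methods in the geometry of Banach spaces,'' in \emph{Probability and Analysis}, Lecture Notes in Math., vol. 1206. Springer, 1986, pp. 167--241.

\bibitem{blm} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford Univ. Press, 2013.

\bibitem{bblm} S. Boucheron, O. Bousquet, G. Lugosi, and P. Massart, ``Moment inequalities for functions of independent random variables,'' \emph{Ann. Probab.}, vol. 33, pp. 514--560, 2005.

\bibitem{hj} R. A. Horn and C. R. Johnson, \emph{Topics in Matrix Analysis}. Cambridge Univ. Press, 1991.

\bibitem{katznelson} Y. Katznelson, \emph{An Introduction to Harmonic Analysis}, 3rd ed. Cambridge Univ. Press, 2004.

\end{thebibliography}

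\end{document}
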